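\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\bn}{\par\bigskip\noindent}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\title{\bf Commutator Representations of Derivations on the Convolution Algebras of Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For a locally compact group $G$, every derivation of $L^1(G)$ is the commutator with a bounded measure (Losert), and $L^1(G)$ is weakly amenable (Johnson). We show that neither theorem extends to quantum groups, even for completely bounded derivations. Both fail for the $q$-deformation of every non-trivial simply connected semisimple compact Lie group. More generally, the convolution algebra of a coamenable compact quantum group with commutative fusion rules is operator weakly amenable if and only if the quantum group is of Kac type. We also prove the conjecture of Krajczok and So\l tan that a second countable compact quantum group with inner scaling group is of Kac type.
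\end{abstract}
Subj. Class.: Quantum groups, Abstract harmonic analysis

\bn
{\bf 1. Introduction}

\mn
Two basic theorems say that derivations on the group algebra of a locally compact group $G$ are commutators. The first is the solution of the {\it derivation problem}: every bounded derivation of $L^1(G)$ into itself has the form $\omega\mapsto\mu*\omega-\omega*\mu$ for a bounded measure $\mu$. This was proved for amenable groups by B.E. Johnson [8] and in general by V. Losert [12]; see [3] for a short proof. The second, due to Johnson [9], is the {\it weak amenability} of $L^1(G)$: every bounded derivation into the dual module $L^\infty(G)$ is inner. Both theorems have counterparts for the Fourier algebra $A(G)$. The first is trivial there, since $A(G)$ is commutative and semisimple. The second holds for completely bounded derivations, as shown by N. Spronk [18] and E. Samei [16].

Group algebras and Fourier algebras are special cases of the convolution algebra $L^1(G)$ of a locally compact quantum group $G$. This leads to two questions.
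\begin{enumerate}
\item[(A)] Is every completely bounded derivation of $L^1(G)$ into itself the commutator with a bounded measure?
\item[(B)] Is $L^1(G)$ operator weakly amenable, that is, is every completely bounded derivation of $L^1(G)$ into $L^\infty(G)$ inner?
\end{enumerate}
If $G$ is compact, coamenable and of Kac type, then $L^1(G)$ is operator amenable by a theorem of Z.-J. Ruan [15], so both answers are positive. Following work of O.Yu. Aristov [2] and M. Daws [6], it was proved by M. Caspers, H.H. Lee and \'E. Ricard [5] that $L^1(G)$ is not operator biflat, and hence not operator amenable, if $G$ is compact and not of Kac type. This is the closest earlier result. It yields an outer derivation into some dual module, but it does not decide the matter for the two modules in (A) and (B). We know of no earlier answer to either question, even for $SU_q(2)$.

We show that both answers are negative for the $q$-deformations of all non-trivial simply connected semisimple compact Lie groups. For (B) we obtain a complete answer among coamenable compact quantum groups with commutative fusion rules. We also show that the scaling group of a second countable compact quantum group is inner only in the Kac case. This was conjectured by J. Krajczok and P.M. So\l tan [11], who verified it for several classes, among them the duals of type I discrete quantum groups. These results are Theorems 1--3 of Section 4. They are proved in Section 7.

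Part of our method for (A) has a parallel in K. Schm\"udgen's paper [17] on representations of differential calculi on $SU_q(2)$ by commutators $[\ii F,\pi(x)]$. There the algebraic relations are turned into operator equations in the shift model of $SU_q(2)$ and split into homogeneous components. Bounded solutions are then excluded by a scaling principle ([17], Lemma 6): conjugation by a unitary cannot multiply a non-zero bounded operator by a real number of modulus different from one. We use the same model and consider an equation satisfied by central measures. Its extreme homogeneous component involves a matrix element which is unitary on the maximal torus. Consequently, torus-invariant measures which are concentrated near the torus are far from all central measures. On the other hand, we construct measures of this kind, from a number operator $F$ in the shift model, which almost commute with everything.

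Section 2 reduces (A) and (B) to inequalities. Section 3 contains the facts on quantum groups that we need. The almost central measures are constructed in Section 5, and the corresponding elements for (B) in Section 6.

We use the following notation throughout. The imaginary unit is $\ii$, scalar products are linear in the second variable, and tensor products of $C^*$-algebras are minimal. The deformation parameter satisfies $0<q<1$.

\bn
{\bf 2. Commutator representations of derivations}

\mn
Let $G$ be a compact quantum group [20,13] with Hopf $*$-algebra $\A=\Oo(G)$ and Haar state $h$. Let $C(G)\subseteq L^\infty(G)$ be the $C^*$-algebra and the von Neumann algebra generated by $\A$ on the GNS space $L^2(G)$ of $h$. We regard $L^\infty(G)$ as a subspace of $L^2(G)$. The elements of $M(G):=C(G)^*$ are called {\it measures}. We put $L^1(G):=L^\infty(G)_*$ and give these spaces their standard operator space structures [7].

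For completely bounded maps $\Phi,\Psi$ of $C(G)$ into $C^*$-algebras we write
$$
\Phi*\Psi:=(\Phi\otimes\Psi)\Delta .
$$
This product is associative, and $\|\Phi*\Psi\|_\cb\le\|\Phi\|_\cb\|\Psi\|_\cb$. It makes $M(G)$ a Banach algebra which contains $L^1(G)$ as a closed ideal.

By a representation $u=(u_{kl})$ of $G$ we always mean a finite-dimensional unitary one. Its character is $\chi_u=\sum_ku_{kk}$, and $\mu(u)$ denotes the matrix $(\mu(u_{kl}))$. The functionals $h(x\,\cdot)$, $x\in\A$, form a dense subalgebra $\hat\A$ of $L^1(G)$. The map $\omega\mapsto(\omega(u))_u$, where $u$ runs through the irreducible representations, identifies $\hat\A$ with an algebraic direct sum of full matrix algebras.

Each measure $\mu$ defines a derivation
$$
D_\mu:L^1(G)\to L^1(G),\qquad D_\mu(\omega)=\mu*\omega-\omega*\mu .
$$
It is a restriction of the adjoint of the map $\mu*\id-\id*\mu$ on $C(G)$. Hence
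\begin{equation}\label{cbD}
\|D_\mu\|_\cb\le\|\mu*\id-\id*\mu\|_\cb\le2\|\mu\|.
\end{equation}
We have $D_\mu=0$ if and only if $\mu(u)$ is a scalar matrix for every irreducible $u$. Such measures are called {\it central}. They form a closed subspace $ZM(G)$.

Each $x\in L^\infty(G)$ defines an inner derivation into the dual module, namely
$$
D^x:L^1(G)\to L^\infty(G),\qquad D^x(\omega)=(\id\otimes\omega)(\partial x),\quad\mbox{where }\partial x:=\Delta(x)-\Delta^{\rm op}(x).
$$
The standard identification $CB(L^1(G),L^\infty(G))=L^\infty(G)\bar\otimes L^\infty(G)$ gives $\|D^x\|_\cb=\|\partial x\|$. The kernel $\C$ of $\partial$ is a von Neumann subalgebra of $L^\infty(G)$. It contains the $*$-algebra $\C_0$ spanned by the characters.

\mn
{\bf Lemma 1.} (i) {\it Suppose that the $D_\mu$ form a subspace of finite codimension in the space of completely bounded derivations $L^1(G)\to L^1(G)$. Then there is a constant $C$ such that $\dist(\mu,ZM(G))\le C\|D_\mu\|_\cb$ for all $\mu\in M(G)$.}

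\sn
(ii) {\it Suppose that the $D^x$ form a subspace of finite codimension in the space of completely bounded derivations $L^1(G)\to L^\infty(G)$. Then there is a constant $C$ such that $\dist(x,\C)\le C\|\partial x\|$ for all $x\in L^\infty(G)$.}

\mn
{\bf Proof.} In both cases the completely bounded derivations form a Banach space. The range of a bounded operator between Banach spaces is closed if it has finite codimension. Now apply the open mapping theorem to $\mu\mapsto D_\mu$ and to $x\mapsto D^x$. \qed

\mn
The next lemma is a weak form of the character density theorem of [1].

\mn
{\bf Lemma 2.} {\it The algebras $\C$ and $\C_0$ have the same closure in $L^2(G)$.}

\mn
{\bf Proof.} Let $y\in\C$, and let $x\in\A$ be orthogonal to $\C_0$. All matrices of $\omega=h(x^*\cdot)$ have trace zero, so $\omega$ is a sum of commutators in $\hat\A$. Since
$$
(\omega_1*\omega_2-\omega_2*\omega_1)(y)=(\omega_1\otimes\omega_2)(\partial y)=0,
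$$
we get $h(x^*y)=0$. By the Peter--Weyl decomposition, these elements $x$ are dense in the orthogonal complement of $\C_0$. \qed

\bn
{\bf 3. Preliminaries on compact quantum groups}

\mn
{\bf 3.1. The modular matrices}

\sn
We recall some facts from [20] and [13]. With each representation $u$ there is associated a positive invertible matrix $Q_u$. These matrices commute with intertwiners and satisfy
$$
Q_{u\otimes v}=Q_u\otimes Q_v,\qquad \Tr Q_u=\Tr Q_u^{-1}=:d_u\ge\dim u .
$$
We always choose an orthonormal basis in which $Q_u$ is diagonal, with entries $Q_k$. Then
\begin{equation}\label{conj}
\bar u:=\big(Q_k^{1/2}Q_l^{-1/2}u_{kl}^*\big)_{k,l}\quad\mbox{is a unitary matrix,}
\end{equation}
and
\begin{equation}\label{kms}
h(u_{kl}\,x)=Q_kQ_l\,h(x\,u_{kl}),\qquad x\in L^\infty(G).
\end{equation}
If $u$ is irreducible, its entries are mutually orthogonal and $h(u_{kl}^*u_{kl})=Q_k^{-1}/d_u$. Right multiplication by an element of $\A$ is a bounded operator on $L^2(G)$.

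For $t\in\mathbb R$, the formulas
\begin{equation}\label{ft}
f_t(u_{kl})=\delta_{kl}Q_k^{\ii t},\qquad \tau_t(u_{kl})=Q_k^{\ii t}Q_l^{-\ii t}u_{kl}
\end{equation}
define a $*$-character $f_t$ of $\A$ and an automorphism $\tau_t$ of $L^\infty(G)$. The group $(\tau_t)$ is the {\it scaling group}. One says that $G$ is of {\it Kac type} if $Q_u=1$ for all $u$, and {\it coamenable} if every $*$-representation of $\A$ extends to $C(G)$. The fusion rules are {\it commutative} if $u\otimes v\cong v\otimes u$ for all $u,v$. This means that $\C_0$ is commutative.

The following identity is the equation to which a scaling argument will be applied.

\mn
{\bf Lemma 3.} {\it Suppose that the fusion rules are commutative. For a representation $u$ put $\chi^\pm:=\sum_kQ_k^{\pm1}u_{kk}$. Then}
\begin{equation}\label{twist}
\zeta(\chi^-y)=\zeta(y\chi^+)\qquad\mbox{\it for all }\zeta\in ZM(G),\ y\in C(G).
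\end{equation}

\mn
{\bf Proof.} We may assume that $y$ is an entry of an irreducible representation $v$. Since $\zeta$ is central, $\zeta(u\otimes v)$ and $\zeta(v\otimes u)$ are intertwiners. The matrices $(\zeta(\chi^-v_{kl}))$ and $(\zeta(v_{kl}\chi^+))$ are their partial quantum traces
$$
(\Tr\otimes\id)\big((Q_u^{-1}\otimes1)\zeta(u\otimes v)\big),\qquad
(\id\otimes\Tr)\big((1\otimes Q_u)\zeta(v\otimes u)\big).
$$
By (\ref{conj}), both partial traces intertwine $v$ with itself, so they are scalars. To compute them, apply $\Tr(Q_v^{-1}\cdot)$ to the first and $\Tr(Q_v\,\cdot)$ to the second. We obtain $d_v^{-1}\sum_wd_w\zeta_w$, where $\zeta(w)=\zeta_w1$ and $w$ runs with multiplicities through the irreducible components of $u\otimes v$ and of $v\otimes u$, respectively. By assumption these sums coincide. \qed

\mn
{\bf 3.2. The quantum group $SU_q(2)$}

\sn
Let $a,b,c,d$ be the entries of the fundamental matrix of $SU_q(2)$, so that $d=a^*$ and $b=-qc^*$. We use the shift model
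\begin{equation}\label{model}
\pi(a)e_n=(1-q^{2n})^{1/2}e_{n-1},\qquad \pi(c)e_n=q^ne_n
\end{equation}
on $\ell^2(\mathbb N_0)$, and we put $\psi_{mn}:=\langle e_m,\pi(\cdot)e_n\rangle$. The circle group is the subgroup of $SU_q(2)$ defined by the ideal generated by $b$ and $c$. Note that $\pi$ maps this ideal into the compact operators. Let $h_0\in M(SU_q(2))$ be the Haar measure of the circle. Evaluation on monomials shows that $\psi_{nn}\to h_0$ pointwise and that $\psi_{nn}$ commutes with $h_0$. The well-known formula for the Haar state [20] reads
\begin{equation}\label{haar}
h=(1-q^2)\sum_{n\ge0}q^{2n}\omega_n,\qquad\mbox{where }\omega_n:=h_0*\psi_{nn}=\psi_{nn}*h_0 .
\end{equation}
A positive functional dominated by a multiple of $h$ is normal. Hence $\omega_n\in L^1(SU_q(2))$. For $0<r<1$ we define
\begin{equation}\label{Y}
Y_r:=(1-r)\sum_{n\ge0}(-r)^n\omega_n\in L^1(SU_q(2)).
\end{equation}
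Then $\|Y_r\|\le1$ and $h_0*Y_r=Y_r*h_0=Y_r$. Since the sequence $(\omega_n)$ converges pointwise, $Y_r\to0$ pointwise as $r\to1$.

Let $P_M$ be the projection onto the span of $e_0,\dots,e_{M-1}$. For a projection $W$ we write $\pi^W:=(1-W)\pi(\cdot)(1-W)$.

\mn
{\bf Lemma 4.} {\it Let $M\in\mathbb N_0$ and $\epsilon>0$. For every $r$ sufficiently close to $1$, the following holds for all sufficiently large $M'>M$. With $W:=P_{M'}-P_M$ and $S:=1-P_{M'}$,}
$$
\|Y_r*\pi^W-Y_r(\cdot)S\|_\cb\le\epsilon,\qquad \|\pi^W*Y_r-Y_r(\cdot)S\|_\cb\le\epsilon .
$$

\mn
{\bf Proof.} We prove the first inequality. The second is obtained by reversing all convolution products. Put $P=P_M$, $\Phi=Y_r*\pi$ and $\Psi=\Phi-Y_r(\cdot)1$. Since $1-W=P+S$,
\begin{equation}\label{three}
Y_r*\pi^W-Y_r(\cdot)S=P\Phi(\cdot)P+P\Psi(\cdot)S+S\Psi(\cdot)(P+S).
\end{equation}

The first term has finitely many matrix entries $Y_r*\psi_{mn}=Y_r*(h_0*\psi_{mn})$. By polarization, $h_0*\psi_{mn}$ is a linear combination of positive functionals dominated by $2(\omega_m+\omega_n)$. Thus it lies in $L^1(SU_q(2))$. Now $\|Y_r*\omega\|\to0$ as $r\to1$ for every $\omega\in L^1(SU_q(2))$. Indeed, for $\omega\in\hat\A$ this is pointwise convergence in a finite-dimensional space, and $\hat\A$ is dense. Hence $\|P\Phi(\cdot)P\|_\cb\le\epsilon/2$ for $r$ close to $1$.

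Fix such an $r$. We can approximate $Y_r$ in norm by functionals $Y\in\hat\A$ with $Y*h_0=Y$. The map $x\mapsto(Y*\id)(x)-Y(x)1$ has finite rank, and its values are elements of $\A$ which vanish on the circle. Therefore $\Psi$ is a limit in the completely bounded norm of maps $\sum_k\phi_k(\cdot)A_k$, where the sum is finite, the $\phi_k$ are measures and the $A_k$ are compact operators. It follows that the last two terms of (\ref{three}) tend to zero in this norm as $M'\to\infty$. \qed

\mn
{\bf 3.3. The quantum groups $K_q$}

\sn
Let $K$ be a non-trivial simply connected semisimple compact Lie group with maximal torus $T$, simple roots $\alpha_j$ and simple reflections $s_j$. Let $w_0$ be the longest element of the Weyl group and $N$ its length. The Drinfeld--Jimbo deformation $K_q$ is coamenable and has the same fusion rules and weights as $K$, see [10,13].

The torus $T$ is a subgroup of $K_q$. In a basis of weight vectors with weights $\nu_k$, an element $t\in T$ gives the character $\varepsilon_t(u_{kl})=\delta_{kl}t^{\nu_k}$. If $h_T$ denotes the Haar measure of $T$, then $h_T(u)$ is the projection onto the zero weight space. We have $Q_k=q^{\pm(2\rho,\nu_k)}$, where $2\rho$ is the sum of the positive roots and the sign depends only on conventions. We set
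$$
C(K_q/T):=\{x\in C(K_q):(\id*\varepsilon_t)(x)=x\mbox{ for all }t\in T\}.
$$

Each simple root gives a quantum subgroup $SU_{q_j}(2)$ of $K_q$, where $q_j=q^{(\alpha_j,\alpha_j)/2}$. Its circle is contained in $T$. Replacing the simple roots by their negatives if necessary, we assume that its generator $a$ belongs to the weight $+1$ of the coroot $\alpha_j^\vee$. Composing $\pi,\psi_{nn},h_0,Y_r$ with the restriction map $C(K_q)\to C(SU_{q_j}(2))$, we obtain a $*$-representation $\pi_j$ and measures $\psi^j_{nn},h_0^j,Y_r^j$. For a reduced word $\bj=(j_1,\dots,j_N)$ of $w_0$ let
$$
\pi_\bj:=\pi_{j_1}*\cdots*\pi_{j_N}.
$$
This is a $*$-representation on $\ell^2(\mathbb N_0)^{\otimes N}$. We need two known results.
\begin{enumerate}
\item[(S1)] The $\pi_\bj$ for the different reduced words of $w_0$ are unitarily equivalent and irreducible (Soibelman, see [10]). They remain irreducible on $C(K_q/T)$, see [19].
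\item[(S2)] For fixed $\bj$, the family $\pi_\bj*\varepsilon_t$, $t\in T$, is faithful on $C(K_q)$.
\end{enumerate}
Statement (S2) follows from Soibelman's classification [10]. Indeed, every irreducible $*$-representation of $C(K_q)$ is obtained from some $\pi_\bj*\varepsilon_t$ by replacing some factors $\pi_j$ by the counit, and the counit factors through $\pi_j$.

\bn
{\bf 4. Main results}

\mn
The first theorem answers question (A). We keep the notation of Subsection 3.3.

\mn
{\bf Theorem 1.} {\it There exist a constant $c_0>0$ and measures $\mu_L\in M(K_q)$, $L\in\mathbb N$, such that
\begin{equation}\label{main}
\|D_{\mu_L}\|_\cb\le4\sqrt{NL}+2N,\qquad \dist(\mu_L,ZM(K_q))\ge c_0L .
\end{equation}
Consequently, there is a completely bounded derivation of $L^1(K_q)$ into itself which is not the commutator with any measure. The commutators $D_\mu$ have infinite codimension in the space of all such derivations.}

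\mn
The answer to question (B) covers a larger class of quantum groups.

\mn
{\bf Theorem 2.} {\it Let $G$ be a coamenable compact quantum group with commutative fusion rules. Then $L^1(G)$ is operator weakly amenable if and only if $G$ is of Kac type. If $G$ is not of Kac type, in particular if $G=K_q$, then the inner derivations have infinite codimension in the space of completely bounded derivations $L^1(G)\to L^\infty(G)$.}

\mn
The last theorem contains the conjecture of [11]. Recall that $G$ is called second countable if $C(G)$ is separable.

\mn
{\bf Theorem 3.} {\it Let $G$ be a second countable compact quantum group which is not of Kac type. Then $\tau_t$ is an inner automorphism of $L^\infty(G)$ for at most countably many $t\in\mathbb R$. In particular, the scaling group is not implemented by a self-adjoint operator affiliated with $L^\infty(G)$.}

\bn
{\bf 5. The number operator and a family of measures on $K_q$}

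\mn
The aim of this section is to construct one measure on $K_q$ which is divisible on both sides by all the measures $Y_r^j$.

Let $\bj$ be a reduced word of $w_0$. The roots $\beta_p:=s_{j_1}\cdots s_{j_{p-1}}\alpha_{j_p}$, $p=1,\dots,N$, are positive, so their heights $\ell_p:=\hgt\beta_p$ are positive integers. The roots $\beta_1=\alpha_{j_1}$ and $\beta_N=-w_0\alpha_{j_N}$ are simple. Hence
\begin{equation}\label{ends}
\ell_1=\ell_N=1.
\end{equation}
Define a self-adjoint operator $F_\bj$ by
$$
F_\bj(e_{n_1}\otimes\cdots\otimes e_{n_N})=(\ell_1n_1+\dots+\ell_Nn_N)\,e_{n_1}\otimes\cdots\otimes e_{n_N}.
$$

\mn
{\bf Lemma 5.} {\it Up to unitary equivalence, the pair $(\pi_\bj,F_\bj)$ does not depend on $\bj$.}

\mn
{\bf Proof.} We show that all these pairs represent the same derivation of $\Oo(K_q)$ by commutators.

The restriction of $u_{kl}$ to $SU_{q_j}(2)$ vanishes unless $\nu_k-\nu_l\in\mathbb Z\alpha_j$. It has left weight $\lambda=(\nu_k,\alpha_j^\vee)$ and right weight $\lambda'=(\nu_l,\alpha_j^\vee)$. The generators $a,b,c,d$ have weights $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$. So (\ref{model}) shows that $\pi_j(u_{kl})$ lowers the index of $e_n$ by $m=(\lambda+\lambda')/2$. In other words, if $\pi_j(u_{kl})\ne0$, then
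\begin{equation}\label{shift}
\pi_j(u_{kl})e_n\in\mathbb Ce_{n-m},\qquad\mbox{where }\nu_k-s_j\nu_l=m\alpha_j .
\end{equation}

The operator $\pi_\bj(u_{kl})$ is a sum of tensor products $\bigotimes_p\pi_{j_p}(u_{k_{p-1}k_p})$ with $k_0=k$ and $k_N=l$. A non-zero summand lowers the $p$-th index by $m_p$, where $\nu_{k_{p-1}}-s_{j_p}\nu_{k_p}=m_p\alpha_{j_p}$. Applying $s_{j_1}\cdots s_{j_{p-1}}$ and summing over $p$, we find $\sum_pm_p\beta_p=\nu_k-w_0\nu_l$. Therefore
\begin{equation}\label{comm}
e^{\ii sF_\bj}\pi_\bj(u_{kl})e^{-\ii sF_\bj}=e^{-\ii s\hgt(\nu_k-w_0\nu_l)}\pi_\bj(u_{kl}),\qquad s\in\mathbb R .
\end{equation}
The scalar on the right does not depend on $\bj$.

By (S1) there is a unitary $U$ which transforms $\pi_\bj$ into $\pi_{\bj'}$. By (\ref{comm}) and irreducibility, $Ue^{\ii sF_\bj}U^*$ is a scalar multiple of $e^{\ii sF_{\bj'}}$ for every $s$. Thus $UF_\bj U^*$ and $F_{\bj'}$ differ by a constant. Both have least eigenvalue $0$, so they are equal. \qed

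\mn
By Lemma 5, the measures
\begin{equation}\label{X}
\varphi_z:=\frac{\Tr\big(z^{F_\bj}\pi_\bj(\cdot)\big)}{\Tr |z|^{F_\bj}}\quad(z\in\mathbb R,\ 0<|z|<1),\qquad X_r:=\varphi_{-r}*h_T\quad(0<r<1)
\end{equation}
do not depend on $\bj$. They have norm at most one, and $X_r=\varphi_{-r}$ on $C(K_q/T)$. Traces of this kind with positive densities occur in the formula of Reshetikhin and Yakimov [14] for the Haar state. For $K=SU(2)$ we simply have $X_r=Y_r$.

\mn
{\bf Lemma 6.} (i) {\it $\varepsilon_t*X_r=X_r*\varepsilon_t=X_r$ for all $t\in T$.}

\sn
(ii) {\it For every $j$ and $r$ there are measures $X',X''$ of norm at most one such that $X_r=X'*Y_r^j=Y_r^j*X''$.}

\sn
(iii) {\it As $r\to1$, the states $\varphi_r$ converge to $h_T$ pointwise on $\Oo(K_q)$.}

\mn
{\bf Proof.} Put $\varphi_z^j:=(1-|z|)\sum_nz^n\psi^j_{nn}$. Since $z^{F_\bj}$ is a tensor product, we have
\begin{equation}\label{prod}
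\varphi_z=\varphi^{j_1}_{z^{\ell_1}}*\cdots*\varphi^{j_N}_{z^{\ell_N}}
\end{equation}
for every reduced word $\bj$. By (\ref{shift}), $\psi^j_{nn}(u_{kl})$ vanishes unless $\nu_k=s_j\nu_l$. Hence $\psi_{nn}^j(u)$ commutes with the projection onto the zero weight space, and all factors in (\ref{prod}) commute with $h_T$. This proves (i).

Since $h_T=h_T*h_0^j=h_0^j*h_T$, we also have
$$
\varphi^j_{-r}*h_T=h_T*Y_r^j=Y_r^j*h_T .
$$
The element $w_0$ has a reduced word which ends with $j$ and a reduced word which begins with $j$. Using these two words in (\ref{prod}), together with (\ref{ends}), we obtain (ii).

Finally, $\varphi_r^j\to h_0^j$ pointwise as $r\to1$. So $\varphi_r(u)$ converges to $h_0^{j_1}(u)\cdots h_0^{j_N}(u)$. Every simple reflection occurs in $\bj$, so this product is $h_T(u)$. \qed

\bn
{\bf 6. Almost cocommutative elements}

\mn
Now let $G$ be an arbitrary compact quantum group. The maps $f_t*\id$ form a one-parameter group of $*$-automorphisms of $\A$. Its generator is the $*$-derivation $\delta$ given by
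$$
\delta(u_{kl})=\ii(\log Q_k)\,u_{kl}.
$$
We estimate both sides of the inequality in Lemma 1(ii) for the elements $x=\delta(\chi_u)$. As in [6] and [5], the upper estimate rests on the unitarity of both $u$ and $\bar u$.

\mn
{\bf Lemma 7.} {\it For every representation $u$ we have $\|\partial(\delta\chi_u)\|\le2\dim u$.}

\mn
{\bf Proof.} Consider the entire function
$$
\Gamma(z):=\sum_{k,l}(Q_k/Q_l)^z\,u_{kl}\otimes u_{lk}.
$$
Then $\partial(\delta\chi_u)=\ii\Gamma'(0)$. For ${\rm Re}\,z=1/2$, the Cauchy--Schwarz inequality and the unitarity of $\bar u$ and $u$ give
$$
\|\Gamma(z)\|\le\Big\|\sum_{k,l}(Q_k/Q_l)u_{kl}u_{kl}^*\Big\|^{1/2}\Big\|\sum_{k,l}u_{lk}^*u_{lk}\Big\|^{1/2}=\dim u .
$$
The flip maps $\Gamma(z)$ to $\Gamma(-z)$, so the same bound holds for ${\rm Re}\,z=-1/2$. As $\Gamma$ is bounded on the strip $|{\rm Re}\,z|\le1/2$, the three lines theorem extends the bound to this strip. Cauchy's estimate on the disc $|z|\le1/2$ yields $\|\Gamma'(0)\|\le2\dim u$. \qed

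\mn
For the lower estimate we use a second commutator representation. On $\A\subseteq L^2(G)$, left multiplication by $\delta(x)$ is the commutator $[\ii F,x]$ with $F:=-\ii\delta$. The quadratic form of $F$ turns out to be semibounded on $\C_0$. The next proof adapts the familiar fact that a flow with semibounded generator acts trivially on a commutative von Neumann algebra, cf.\ [4].

\mn
{\bf Lemma 8.} {\it Suppose that the fusion rules are commutative. If $z\in\C_0$ is self-adjoint, then $\|\delta z\|\le2\dist(\delta z,\C)$.}

\mn
{\bf Proof.} For irreducible $u$, the orthogonality relations and Jensen's inequality give
$$
h(\chi_u^*F\chi_u)=\sum_k\frac{Q_k^{-1}}{d_u}\log Q_k\le\log\frac{\dim u}{d_u}\le0 .
$$
The coefficient spaces of inequivalent irreducible representations are orthogonal and invariant under $F$. Hence
\begin{equation}\label{semi}
h(w^*Fw)\le0\qquad\mbox{for all }w\in\C_0 .
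\end{equation}

Let $y\in\C$ and $\epsilon:=\|\delta z-y\|$. We have to prove that $\|\delta z\|\le2\epsilon$. Since $\delta z$ is self-adjoint, we may assume that $y$ is self-adjoint. Left and right multiplication by $z$ are bounded on $L^2(G)$ and agree on $\C_0$. So $yz=zy$ by Lemma 2.

Fix $w\in\C_0$ with $h(w^*w)=1$. For $s\in\mathbb R$ put
$$
w_s:=e^{\ii sz}w=\sum_{n\ge0}\frac{(\ii s)^n}{n!}z^nw,\qquad v_s:=\sum_{n\ge0}\frac{(\ii s)^n}{n!}F(z^nw).
$$
By the Leibniz rule, $\|F(z^nw)\|$ grows at most exponentially. Thus both series converge in norm, and
$$
\frac{d}{ds}w_s=\ii zw_s,\qquad \frac{d}{ds}v_s=\delta(z)w_s+\ii zv_s .
$$
Applying (\ref{semi}) to the partial sums, we see that $\phi(s):=h(w_s^*v_s)\le0$ for all real $s$. Moreover, $\phi'(s)=h(w_s^*\delta(z)w_s)$. Since $y$ commutes with the unitary $e^{\ii sz}$, it follows that
$$
|\phi'(s)-h(w^*yw)|\le\epsilon,\qquad s\in\mathbb R .
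$$
As $\phi$ is bounded above on the whole real line, this forces $|h(w^*yw)|\le\epsilon$.

By Lemma 2, the closure of $\C_0$ in $L^2(G)$ is the GNS space of $\C$ for the faithful state $h$. Hence $\|y\|\le\epsilon$, and so $\|\delta z\|\le2\epsilon$. \qed

\bn
{\bf 7. Proofs of Theorems 1, 2 and 3}

\mn
We start with the choice of the measures in Theorem 1. Fix a reduced word $\bj$ of $w_0$ and a non-trivial irreducible representation $u$ of $K_q$. The least eigenvalue of $Q_u$ is $\kappa^{-1}$ for some $\kappa>1$. It belongs to the highest or to the lowest weight, and this weight has multiplicity one. Give the corresponding basis vector the index $1$ and put $g:=u_{11}$. Then $\|g\|\le1$ and $h_T(gg^*)=1$.

We choose inductively numbers $r_m\in(0,1)$ and integers $0=M_0<M_1<\cdots$. Write
$$
W_m:=P_{M_m}-P_{M_{m-1}},\qquad S_m:=1-P_{M_m}.
$$
Given $M_{m-1}$, take $r_m$ so close to $1$ that
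\begin{equation}\label{near}
\varphi_{r_m}(gg^*)\ge\kappa^{-1}
\end{equation}
and that Lemma 4 applies to all $SU_{q_j}(2)$ with $M=M_{m-1}$ and $\epsilon=2^{-m}$. Condition (\ref{near}) can be met by Lemma 6(iii). Then take $M_m=M'$ large enough for all $j$. Convolving the inequalities of Lemma 4 with the measures $X'$ and $X''$ of Lemma 6(ii), we obtain for all $j$
\begin{equation}\label{step}
\|X_{r_m}*\pi_j^{W_m}-X_{r_m}(\cdot)S_m\|_\cb\le2^{-m},\qquad
\|\pi_j^{W_m}*X_{r_m}-X_{r_m}(\cdot)S_m\|_\cb\le2^{-m}.
\end{equation}
We set
$$
\mu_L:=X_{r_1}+\dots+X_{r_L}.
$$

\mn
Let us prove the first inequality of (\ref{main}). Fix $t\in T$ and put
$$
\Pi:=\pi_\bj*\varepsilon_t,\qquad \Theta_m:=X_{r_m}*\Pi-\Pi*X_{r_m},\qquad V_m:=(1-W_m)^{\otimes N}.
$$
Then $\|\Theta_m\|_\cb\le2$ and
$$
V_m\Pi(\cdot)V_m=\pi_{j_1}^{W_m}*\cdots*\pi_{j_N}^{W_m}*\varepsilon_t .
$$
All factors on the right are completely contractive. Multiply this product by $X_{r_m}$ from the left, apply the first inequality of (\ref{step}) $N$ times, and use $X_{r_m}*\varepsilon_t=X_{r_m}$. This gives
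$$
\|V_m(X_{r_m}*\Pi)(\cdot)V_m-X_{r_m}(\cdot)S_m^{\otimes N}\|_\cb\le N2^{-m}.
$$
By $\varepsilon_t*X_{r_m}=X_{r_m}$ and the second inequality of (\ref{step}), the same estimate holds for $\Pi*X_{r_m}$. The main terms cancel in the difference, so
\begin{equation}\label{corner}
\|V_m\Theta_m(\cdot)V_m\|_\cb\le2N2^{-m}.
\end{equation}

The projection $E_m:=1-V_m$ is dominated by the sum of the $N$ copies of $W_m$ in the tensor factors. Since the $W_m$ are mutually orthogonal, $\sum_mE_m\le N$. For arbitrary bounded operators $A_m$ we therefore have
\begin{equation}\label{rowcol}
\Big\|\sum_{m\le L}E_mA_m\Big\|\le\Big\|\sum_{m\le L}E_m\Big\|^{1/2}\Big\|\sum_{m\le L}A_m^*A_m\Big\|^{1/2}\le\sqrt{NL}\,\max_m\|A_m\| .
\end{equation}
The same bound holds for $\sum_mA_mE_m$, and at all matrix levels. Now decompose
$$
\Theta_m=E_m\Theta_m(\cdot)+V_m\Theta_m(\cdot)E_m+V_m\Theta_m(\cdot)V_m
$$
and sum over $m\le L$. By (\ref{corner}) and (\ref{rowcol}),
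$$
\|\Pi\circ(\mu_L*\id-\id*\mu_L)\|_\cb=\Big\|\sum_{m\le L}\Theta_m\Big\|_\cb\le4\sqrt{NL}+2N .
$$
By (S2), the direct sum of the $*$-representations $\Pi$ over $t\in T$ is completely isometric. Together with (\ref{cbD}) this proves the first inequality.

\mn
For the second inequality we use a scaling argument. Let $\zeta\in ZM(K_q)$, and let $x$ be in the unit ball of $C(K_q/T)$. We apply Lemma 3 to $y=g^*x$. Since $\|\chi^\pm\|\le d_u$, we get
\begin{equation}\label{test}
|\mu_L(\chi^-y-y\chi^+)|\le2d_u\|\mu_L-\zeta\| .
\end{equation}
The elements $u_{kk}g^*x$ and $g^*xu_{kk}$ have weight $\nu_k-\nu_1$ under the right action of $T$, and $\mu_L$ is invariant under this action. So only $k=1$ contributes to the left side of (\ref{test}):
$$
\mu_L(\chi^-y-y\chi^+)=\kappa\,\mu_L(gg^*x)-\kappa^{-1}\mu_L(g^*xg).
$$
As $\|\mu_L\|\le L$ and $gg^*x\in C(K_q/T)$, it follows that
\begin{equation}\label{scale}
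2d_u\|\mu_L-\zeta\|\ge\kappa\,\Big|\sum_{m\le L}\varphi_{-r_m}(gg^*x)\Big|-\kappa^{-1}L .
\end{equation}

By (S1) and Kaplansky's density theorem, there is a net of such elements $x$ for which $\pi_\bj(x)$ converges strongly to the unitary $(-1)^{F_\bj}$. By (\ref{X}), $\varphi_{-r}(gg^*x)$ then converges to $\varphi_r(gg^*)$. Hence (\ref{scale}) and (\ref{near}) give
$$
2d_u\|\mu_L-\zeta\|\ge(1-\kappa^{-1})L .
$$
This proves (\ref{main}) with $c_0=(1-\kappa^{-1})/(2d_u)$. For large $L$, the inequalities (\ref{main}) contradict the conclusion of Lemma 1(i). So the $D_\mu$ have infinite codimension, and Theorem 1 is proved. \qed

\bn
Next we prove Theorem 2. If $G$ is coamenable and of Kac type, then $L^1(G)$ is operator amenable by [15]. This means that every completely bounded derivation into a dual operator bimodule is inner. In particular, $L^1(G)$ is operator weakly amenable.

Suppose that $G$ is not of Kac type and that the inner derivations have finite codimension. Let $C$ be the constant of Lemma 1(ii). Choose a representation $v_0$ with $Q_{v_0}\ne1$ and put $v:=v_0\oplus\bar v_0$. Then $\chi_v$ is self-adjoint and $Q_v$ is not a scalar. The element $z_m:=(\chi_v/\dim v)^m$ is the character of $v^{\otimes m}$ divided by its dimension. Lemmas 8, 1(ii) and 7 give
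$$
\|\delta z_m\|\le2\dist(\delta z_m,\C)\le2C\|\partial(\delta z_m)\|\le4C,\qquad m\in\mathbb N .
$$

Put $\gamma(t):=\Tr Q_v^{\ii t}/\dim v$. By (\ref{ft}), $f_t(\delta z_m)$ is the derivative of $f_t(z_m)=\gamma(t)^m$. Since $G$ is coamenable, $f_t$ extends to a character of $C(G)$ and so has norm one. Therefore
$$
|1-\gamma(t)^m|\le4C|t|\qquad\mbox{for all }t\in\mathbb R,\ m\in\mathbb N .
$$
Because $Q_v$ is not a scalar, $|\gamma(t)|<1$ for all small $t\ne0$. Letting $m\to\infty$, we get $1\le4C|t|$ for all such $t$, which is impossible. This proves Theorem 2. \qed

\bn
It remains to prove Theorem 3. Choose a representation $u$ with $Q_u\ne1$ and put
$$
\eta(t):=\sum_k(Q_k-Q_k^{-1})Q_k^{-\ii t}.
$$
This is a non-zero exponential sum. Hence the set $\mathcal N$ of its real zeros is countable. It is symmetric and contains $0$.

Suppose that $\tau_t(x)=wxw^*$ for a unitary $w\in L^\infty(G)$, and put $c_{kl}:=h(u_{kl}^*wu_{kl})$. From (\ref{ft}) and from (\ref{kms}), respectively, we obtain
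$$
c_{kl}=Q_k^{\ii t}Q_l^{-\ii t}h(u_{kl}^*u_{kl}w),\qquad c_{kl}=Q_k^{-1}Q_l^{-1}h(u_{kl}u_{kl}^*w).
$$
Since $u$ is unitary, these formulas imply
$$
\sum_kQ_k^{-\ii t}c_{kl}=Q_l^{-\ii t}h(w),\qquad \sum_lQ_lc_{kl}=Q_k^{-1}h(w).
$$
Computing $\sum_{k,l}Q_k^{-\ii t}Q_lc_{kl}$ in both ways, we find
\begin{equation}\label{zero}
\eta(t)h(w)=0 .
\end{equation}

Let $I$ be the group of all $t$ for which $\tau_t$ is inner, and choose an implementing unitary $w_t$ for each $t\in I$. Let $J\subseteq I$ be maximal with the property that $t-s\notin\mathcal N$ for all distinct $s,t\in J$. The unitary $w_s^*w_t$ implements $\tau_{t-s}$. So by (\ref{zero}), the $w_t$ with $t\in J$ are orthonormal in $L^2(G)$. This space is separable, so $J$ is countable. By maximality, $I\subseteq J+\mathcal N$. Thus $I$ is countable, and Theorem 3 is proved. \qed

\mn
{\bf Remark.} Theorems 1 and 2 settle (A) and (B) in the negative, but they do not determine all compact quantum groups for which the answers are positive. We do not know whether Theorem 2 remains true without coamenability or without commutativity of the fusion rules. Nor do we know whether (A) fails for every coamenable compact quantum group which is not of Kac type.

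\end{document}
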